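\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cU{\mathcal{U}}
\newcommand\cO{\mathcal{O}}
\newcommand\RF{\mathbf{k}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\res{\operatorname{res}}
\newcommand\tp{\operatorname{tp}}
\newcommand\st{\operatorname{st}}
\newcommand\cl{\operatorname{cl}}
\renewcommand\epsilon{\varepsilon}

\title{The definable Heine--Borel theorem via valuation bases and tame pairs}
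\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the definable Heine--Borel theorem of Cubides Kovacsics, Vicar\'ia and Ye: a pro-definable set of definable types orthogonal to the value group is definably compact exactly when it is closed and bounded. As in their theorem, the field is henselian of equicharacteristic $0$, the residue field is algebraically closed, real closed or $p$-adically closed, and the value group is divisible or a $\ZZ$-group. Beyond the Ax--Kochen--Ershov principle and quantifier elimination, the proof needs only valuation bases and a saturated pair of models. It uses neither stable domination, nor directed refinements, nor lifting theorems for definable types.
\end{abstract}

\section{Introduction}

Spaces of definable types serve as model-theoretic counterparts of non-Archimedean analytic spaces. In the work of Hrushovski and Loeser~\cite{HL}, definable types also take over the role of sequences: a space is \emph{definably compact} when each definable type on it converges. For pro-definable subsets of the stable completion of an affine variety, this amounts to being closed and bounded \cite[Section~4.2]{HL}.

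Cubides Kovacsics, Vicar\'ia and Ye~\cite{CVY} recently carried this picture beyond algebraically closed fields. Their space $\widehat X$ consists of the definable types on an affine variety $X$ that are orthogonal to the value group, and its topology sees both the values and the $n$th power classes of regular functions. Their main topological theorem is the Heine--Borel characterization for $\widehat X$, over the fields listed in the abstract. We reprove it in the same generality (Theorem~\ref{thm:main}).

The difficulty is to show that a definably compact set is closed. The proof in \cite[Section~7]{CVY}, the only one we know of in this generality, does so by curve selection. It first derives a lifting theorem for definable types from the theory of beautiful pairs~\cite{CHY}, and then follows two separate routes. For real closed and $p$-adically closed residue fields, it transfers the directed refinement theorems of \cite{AG,AGJ} to the valued field and thickens them to families of neighbourhoods. For algebraically closed residue fields, it uses stable domination \cite{HHM,Vic} to control the parameters of a lifted type. The second route also repairs a gap that the authors found in \cite[Lemma~4.2.12]{HL}.

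Our argument is modelled on the nonstandard proof that compact sets are closed. We choose a saturated pair of models $M\prec N$ in which all types over $M$ realized in $N$ are definable. If $Y$ is definably compact, every $y\in Y(N)$ then has a standard part in $Y$. Given $a\in\cl(Y)$, it is therefore enough to find $y\in Y(N)$ which agrees with $a$ over $M$. Saturation alone gives agreement only over sets much smaller than $M$, and we close this gap by linear algebra. In each degree, $a$ is described by a special basis of polynomials, which we call a \emph{scale}, and we only need it to remain a scale over $M$ at the point $y$. In the real and $p$-adic cases, one infinitesimal parameter ensures this. In the algebraically closed case, it suffices to move countably many elements of the residue field into $N$. The same bases also produce the pair $M\prec N$.

For the other implication we keep the standard part construction of \cite[Lemma~4.2.2]{HL} and \cite[Section~7.3]{CVY}. We observe that the field it produces is an elementary extension of the base, which removes the consistency argument through largeness and existential closedness. We do not reprove the intermediate results of \cite{CVY} that our route bypasses, namely curve selection for arbitrary pro-definable sets and the existence of limits for general large residue fields.

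Several ingredients have earlier sources. Scales combine the separated bases of \cite[Chapter~12]{HHM} with the splitting bases of And\'ujar Guerrero and Johnson~\cite{AGJ}, who credit the idea to \cite{CY} and use it to build directed families. Valuation bases are also used in \cite[Section~7.4.2]{CVY} to pass to the residue field. Uniform definability of types over Hahn fields is known from work of Rideau \cite[Corollary~A.7]{Rid} and Touchard~\cite{Tou}; we include a proof because scales make it short. Tame pairs go back to van den Dries and Lewenberg~\cite{DL}, and were applied to spaces of definable types in \cite{CY,CHY}. Proposition~\ref{prop:bounded} and Lemma~\ref{lem:agree} recast \cite[Section~7.4.1]{CVY} in terms of pairs. No result of \cite{CVY} is assumed in the proofs.

Section~\ref{sec:prelim} fixes the setting and states the classical facts that we use. Section~\ref{sec:scales} constructs scales and tame pairs. Section~\ref{sec:compact} proves the theorem.

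\section{Preliminaries}\label{sec:prelim}

\subsection{The valued fields}

Let $k_0$ be $\CC$, $\RR$ or a finite extension of $\QQ_p$; we speak of the \emph{complex}, \emph{real} and \emph{$p$-adic} cases. Let $\Gamma_0$ be $\RR$ or $\ZZ$. Throughout, $T$ is the complete theory of a henselian valued field with residue field $\RF\equiv k_0$ and value group $\Gamma\equiv\Gamma_0$. These are the theories of the Heine--Borel theorem of \cite{CVY}, where divisible value groups are likewise nontrivial.

We work in a universal domain $\cU\models T$, with imaginaries, and assume as usual that $2^\kappa$ is small whenever $\kappa$ is. We write $v$ for the valuation, $\cO$ for its ring, $\res$ for the residue map, and $\Gamma_\infty=\Gamma\cup\{\infty\}$. The formula $P_n(u)$ says that $u$ is an $n$th power, possibly zero.

\begin{fact}\label{fact:classical}\leavevmode
\begin{enumerate}
\item \textup{(Ax--Kochen--Ershov; see \cite{vdD}.)} Two henselian valued fields of equicharacteristic $0$ are elementarily equivalent if their residue fields and value groups are. An extension of such fields is elementary if the extensions of residue fields and of value groups are. The residue field is stably embedded as a pure field.
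\item \textup{(Tarski; Macintyre \cite{Mac}; Prestel--Roquette \cite{PR}.)} The theories of algebraically closed fields, of real closed fields, and of $p$-adically closed fields of a fixed $p$-rank are model complete. Over a model, each ring formula is a Boolean combination of conditions $Q=0$ and $P_n(Q)$ with $Q$ a polynomial.
\item \textup{(See \cite[Chapter~12]{HHM}.)} If $M$ is maximally complete, each finite-dimensional $M$-subspace of a valued field extension has a \emph{valuation basis}: a basis $(e_i)$ with $v(\sum\lambda_ie_i)=\min v(\lambda_ie_i)$ for all $\lambda_i\in M$.
\end{enumerate}
\end{fact}

By (1), the maximally complete field $K_0=k_0(\!(t^{\Gamma_0})\!)$ is a model of $T$. Passing to a maximal immediate extension also shows that each small set lies in a small maximally complete model. By Hensel's lemma, a unit is an $n$th power exactly when its residue is. Hence $K_0^\times/(K_0^\times)^n$ is finite, and every model contains representatives for the $n$th power classes of its elementary extensions.

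The next lemma is a standard consequence of relative quantifier elimination, recorded also in \cite[Section~5.1]{CVY}.

\begin{lemma}\label{lem:QE}
Let $M\models T$. Each formula over $M$ in field variables $x$ and value group variables $\gamma$ is equivalent to a Boolean combination of formulas
\[
P_n(f(x))\qquad\text{and}\qquad\theta\bigl(v(f_1(x)),\dots,v(f_l(x)),\gamma\bigr),
\]
where $f,f_i\in M[x]$ and $\theta$ is a formula of the ordered group with $\infty$.
\end{lemma}

\begin{proof}
By \cite[Theorem~5.15]{ACGZ}, the formula is a Boolean combination of formulas of the second kind and of formulas about $\RF$ and the quotients $\RF^\times/(\RF^\times)^n$, applied to terms $\res(f/g)$ and $\res^n(f)$. Here $\res^n(f)$ is the class of $\res(f/b^n)$ when $v(f)=nv(b)$, and the terms take a default value unless $f/g$ is a unit, respectively $v(f)\in n\Gamma$.

The quotients are finite, and for $u\in\cO(M)^\times$ the term $\res^n(f)$ is the class of $\res(u)$ exactly when $f\neq0$ and $P_n(f/u)$. After a case distinction, we are thus left with ring formulas over $\RF(M)$ in residues of units $f/g$. By Fact~\ref{fact:classical}(2), these reduce to conditions $Q=0$ and $P_n(Q)$. Lifting coefficients, write $Q=\res(F/G)$ with $F,G\in M[x]$. The first condition becomes $v(F)>v(G)$, and the second becomes $v(F)>v(G)\vee P_n(FG^{n-1})$.
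\end{proof}

\subsection{The space \texorpdfstring{$\widehat X$}{of types}}

For $n\geq2$ let $H_n=\cU/(\cO^\times)^n$, with multiplicative quotient map $\rho_n$. Thus $\rho_n(u)$ records the value and the $n$th power class of $u$. The basic open neighbourhoods in $H_n$ are, for $h\in\Gamma$ and $\epsilon\in\Gamma_{>0}$,
\[
B_{h,\epsilon}(\rho_n(u))=
\begin{cases}
\{\rho_n(u'): v(u')>h\}&\text{if }u=0,\\
\{\rho_n(u'): P_n(u'/u),\ |v(u')-v(u)|<\epsilon\}&\text{if }u\neq0.
\end{cases}
\]
For a model $M$ and $\eta\in H_n(M)$, write $\xi\approx_M\eta$ if $\xi\in B_{h,\epsilon}(\eta)$ for all $h$ and $\epsilon>0$ in $\Gamma(M)$. Distinct points of $H_n(M)$ have disjoint neighbourhoods of this form, so \emph{each $\xi$ satisfies $\xi\approx_M\eta$ for at most one $\eta\in H_n(M)$}.

\begin{definition}[\cite{CVY}]
Let $X\subseteq\mathbb A^m$ be an affine variety. A global definable type is \emph{orthogonal to $\Gamma$} if its pushforward under each definable map to $\Gamma_\infty$ is realized. The set of such types on $X$ is $\widehat X$. For $y\in\widehat X$ and $f\in\cU[x]$, the type $y$ gives $\rho_n(f(x))$ a value in $H_n(\cU)$, which we denote by $\rho_nf(y)$. The topology of $\widehat X$ is the coarsest for which all maps $\rho_nf$ are continuous. A set $Y\subseteq\widehat X$ is \emph{bounded} if the values $v(x_i(y))$, for $y\in Y$ and $i\leq m$, have a lower bound in $\Gamma$.
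\end{definition}

Since $\widehat X$ is a closed subspace of $\widehat{\mathbb A^m}$, we assume from now on that $X=\mathbb A^m$. We write $y|C$ for the restriction of $y$ to a parameter set $C$.

\begin{remark}\label{rmk:determined}
Let $M$ be a model. If $\rho_nf(y)=\rho_nf(y')$ for all $n$ and all $f\in M[x]$, then $y|M=y'|M$ by Lemma~\ref{lem:QE}. In particular, $\widehat X$ is Hausdorff. If $y$ is $M$-definable and $f\in M[x]$, then $\rho_nf(y)\in H_n(M)$.
\end{remark}

A definable type is identified with the tuple of canonical parameters of its definitions. If $Y\subseteq\widehat X$ is \emph{pro-definable} over a small set $A$, then $Y$ is the set of realizations of a small partial type over $A$, and for each formula $\varphi(x;z)$ the relation ``$\varphi(x;b)\in y$'' is expressed on $Y$ by a formula over $A$ in $y$ and $b$. This is all that we use about pro-definability.

\begin{definition}[\cite{HL}]
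A point $a$ is a \emph{limit} of a global definable type $q$ on $Y$ if $q$ contains every relatively definable open neighbourhood of $a$. The set $Y$ is \emph{definably compact} if every such $q$ has a limit in $Y$.
\end{definition}

By saturation, each relatively definable set in $q$ meets $Y$. It follows that limits can be tested on the neighbourhoods $\{y:\rho_nf(y)\in B_{h,\epsilon}(\rho_nf(a))\}$, that they are unique, and that they lie in $\cl(Y)$.

\section{Scales and tame pairs}\label{sec:scales}

\subsection{Scales}

Let $M\preceq L$ be models of $T$. In the real and $p$-adic cases, $|\cdot|$ denotes the definable absolute value of $\RF$, given by the order or by the $p$-adic valuation. Call $u\in\RF(L)$ \emph{infinitesimal over $M$} if $|u|<|\delta|$ for all $\delta\in\RF(M)^\times$. The infinitesimals form a $\RF(M)$-vector space closed under products. If $u$ is infinitesimal, then $1+u$ is a nonzero $n$th power, because $(k_0^\times)^n$ is open in $k_0$.

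\begin{lemma}\label{lem:residue-st}
In the real and $p$-adic cases, let $u\in\RF(L)$ with $|u|\leq1$. Suppose that $M=K_0$ or that $\tp(u/M)$ is definable. Then $u-r$ is infinitesimal over $M$ for some $r\in\RF(M)$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the family of balls $\{w:|w-r|\leq|\delta|\}$ that contain $u$, where $r\in\RF(M)$ and $\delta\in\RF(M)^\times$. It is nonempty, and any two of its members meet in $\RF(M)$. Put $\pi=1/2$ or $\pi=p$, according to the case. If $\mathcal B$ has a member of radius $|\delta|$, it has one of radius $|\pi\delta|$, since finitely many balls of the smaller radius cover the larger ball.

In the complete field $k_0$, every family of closed balls with these three properties has arbitrarily small members and a common point. As $M\equiv K_0$, the same holds for definable families in $M$. So under either hypothesis this applies to $\mathcal B$, and the common point is the required $r$.
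\end{proof}

\begin{definition}
A tuple $(e_1,\dots,e_s)$ of elements of $L^\times$ with a common value is a \emph{scale over $M$} if
\begin{itemize}
\item in the complex case, the residues $\res(e_i/e_1)$ are linearly independent over $\RF(M)$;
\item in the real and $p$-adic cases, each $\res(e_{i+1}/e_i)$ is infinitesimal over $M$.
\end{itemize}
A tuple is \emph{adapted over $M$} if it is a concatenation of scales over $M$ whose values are distinct modulo $\Gamma(M)$.
\end{definition}

In a linear combination of an adapted tuple, a single term determines the value and all power classes.

\begin{lemma}\label{lem:dominant}
Let $(e_1,\dots,e_s)$ be adapted over $M$, let $\lambda\in M^s$ be nonzero, and let $j$ be the first index at which $v(\lambda_je_j)$ is minimal. Then $\rho_n(\sum_i\lambda_ie_i)=\rho_n(\lambda_je_j)$ for all $n$.
\end{lemma}

\begin{proof}
The terms of minimal value come from one scale. The quotient of the sum by $\lambda_je_j$ has residue $1+\sum_i\res(\lambda_i/\lambda_j)\res(e_i/e_j)$, where $i>j$ runs over the other terms of minimal value. In the complex case this residue is nonzero by linear independence. In the other cases it is $1$ plus an infinitesimal. It is thus a nonzero $n$th power, and Hensel's lemma applies.
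\end{proof}

\begin{lemma}\label{lem:basis}
Let $M$ be maximally complete and let $c$ be a finite tuple from $L$. Suppose that $M=K_0$ or that $\tp(c/M)$ is definable. Then every finite-dimensional $M$-subspace of $M(c)$ has a basis adapted over $M$.
\end{lemma}

\begin{proof}
Take a valuation basis, rescale it so that values congruent modulo $\Gamma(M)$ are equal, and group its elements by value. In each group $e_1,\dots,e_s$ the residues $\res(e_i/e_1)$ are linearly independent over $\RF(M)$. This settles the complex case.

In the other cases, reorder the group so that $|\res(e_i/e_1)|\leq1$ for all $i$. For $i>1$, Lemma~\ref{lem:residue-st} gives $\lambda_i\in\cO(M)$ with $\res(e_i/e_1-\lambda_i)$ infinitesimal. Replace $e_i$ by $e_i-\lambda_ie_1$. This preserves the span, the common value and the independence of the residues. Now repeat with $e_2,\dots,e_s$. The later steps only form $\cO(M)$-linear combinations of these elements, so $\res(e_i/e_1)$ stays infinitesimal for $i>1$. We end with a scale.
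\end{proof}

\subsection{Tame pairs}

\begin{proposition}\label{prop:uniform}
For each formula $\varphi(x;z)$ in field variables there is a formula $\psi(z;u)$ such that, for every tuple $c$ in any $L\succeq K_0$, the set $\{z\in K_0^{|z|}:L\models\varphi(c;z)\}$ is defined by an instance of $\psi$ over $K_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:QE} we may assume that $\varphi$ is $P_n(f_1)$ or $\theta(v(f_1),\dots,v(f_l))$, with $f_i\in K_0[x,z]$. Evaluate at $c$ the monomials in $x$ that occur, and take an adapted basis $e_1,\dots,e_s$ of their $K_0$-span. Then $f_i(c,z)=\sum_j\lambda_{ij}(z)e_j$ with $\lambda_{ij}\in K_0[z]$, where $s$ and the degrees are bounded independently of $c$. Choose $u_j\in K_0^\times$ in the $n$th power class of $e_j$.

Let $z$ range over $K_0$, and distinguish cases according to which $\lambda_{ij}(z)$ vanish. By Lemma~\ref{lem:dominant}, $\varphi(c;z)$ is a Boolean combination of the conditions $P_n(u_j\lambda_{ij}(z))$ and of ordered group formulas in the $v(\lambda_{ij}(z))$ and $v(e_j)$. By quantifier elimination in $\Gamma$, the latter reduce to inequalities and congruences between a $\ZZ$-linear form in the $v(\lambda_{ij}(z))$ and a fixed element of $\Gamma(L)$. Since $\Gamma_0$ is $\RR$ or $\ZZ$, such a condition is constant, or confines the form to a ray with endpoint in $\Gamma_0$, or to a congruence class of fixed modulus. Hence the instances over $K_0$ of finitely many formulas suffice for all $c$, and these formulas can be coded into one.
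\end{proof}

\begin{corollary}\label{cor:pair}
Let $A$ be a small set and $\kappa\geq|A|$ a small infinite cardinal. There are small models $A\subseteq M\prec N\prec\cU$ such that:
\begin{enumerate}
\item $N$ is $\kappa^+$-saturated, and each tuple from $N^{\mathrm{eq}}$ has definable type over $M$;
\item there are $h,\epsilon\in\Gamma(N)$ with $h>\Gamma(M)$ and $0<\epsilon\leq\delta$ for all $\delta\in\Gamma(M)_{>0}$;
\item $\RF(N)$ has infinite transcendence degree over $\RF(M)$, and in the real and $p$-adic cases it contains some $\tau\neq0$ infinitesimal over $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $N_0\succ K_0$ be $|K_0|^+$-saturated, and let $(N,M)$ be a small $\kappa^+$-saturated elementary extension of the pair $(N_0,K_0)$. For each $\varphi$, the conclusion of Proposition~\ref{prop:uniform} with $L=N_0$ is a sentence in the language of pairs, so it holds in $(N,M)$. This gives (1), since each imaginary is a definable image of a field tuple. Witnesses for (2) and (3) exist in $(N_0,K_0)$ by saturation, with $\epsilon=1$ if $\Gamma_0=\ZZ$, and they remain witnesses in $(N,M)$. Finally, embed $N$ in $\cU$. As $M$ realizes $\tp(A)$, an automorphism arranges that $A\subseteq M$.
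\end{proof}

We call such $M\prec N$ a \emph{tame pair over $A$}, and keep the notation $h,\epsilon,\tau$.

\section{Definable compactness}\label{sec:compact}

\subsection{Limits in bounded sets}

\begin{proposition}\label{prop:limit}
Every global definable type $q$ on a bounded pro-definable set $Y\subseteq\widehat X$ has a limit in $\widehat X$.
\end{proposition}

\begin{proof}
The formulas $\varphi(x;b)$ for which $q$ contains ``$\varphi(x;b)\in y$'' form a complete global type. It is definable because $q$ is. Let $c$ realize it in some $L\succeq\cU$, and write $\Gamma$ for $\Gamma(\cU)$.

Let $\Delta_1$ be the convex hull of $\Gamma$ in $\Gamma(L)$, and let $\Delta_0$ be the convex subgroup of all $\eta$ with $|\eta|<\delta$ for every $\delta\in\Gamma_{>0}$. The group $\Delta_0$ is divisible; it is zero when $\Gamma$ is a $\ZZ$-group. These subgroups decompose $v$ into three henselian places
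\[
L\longrightarrow L'\longrightarrow k'\longrightarrow\RF(L),
\]
with value groups $\Gamma(L)/\Delta_1$, $\Delta_1/\Delta_0$ and $\Delta_0$. The first is trivial on $\cU$. If $v'$ is the valuation given by the second, then $(L',v')$ is a valued field extension of $\cU$.

\begin{claim*}
The extension $\cU\subseteq(L',v')$ is elementary.
\end{claim*}

\begin{proof}[Proof of the claim]
The group $\Delta_1/\Delta_0$ is divisible if $\Gamma$ is. Otherwise it is a $\ZZ$-group with the same least positive element as $\Gamma$. In both cases it is an elementary extension of $\Gamma$.

The field $k'$ has a henselian valuation, trivial on $\RF(\cU)$, with divisible value group and residue field $\RF(L)$. So $k'$ is algebraically closed or real closed if $\RF(L)$ is. In the $p$-adic case, compose this valuation with the $p$-adic valuation of $\RF(L)$. The result is henselian, with the same finite residue field and the same ramification. Its value group has a convex $\ZZ$-subgroup with divisible quotient, hence is a $\ZZ$-group. Thus $k'$ is $p$-adically closed of the same $p$-rank as $\RF(\cU)$. The claim follows from Fact~\ref{fact:classical}(2) and (1).
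\end{proof}

Since $Y$ is bounded, the first place is finite on $c$. Let $c'$ be the image of $c$ in $L'$, and put $a=\tp(c'/\cU)$. For $f\in\cU[x]$ set
\[
\mu(f)=\sup\{\gamma\in\Gamma:\gamma\leq v(f(c))\}\in\Gamma_\infty.
\]
The set is nonempty and definable, so the supremum exists, as it does in $K_0$. In bounded degree, $\mu(f)$ is a definable function of the coefficients of $f$. There are two possibilities.
\begin{enumerate}[(i)]
\item If $\mu(f)=\infty$, then $v(f(c))>\Gamma$ and $f(c')=0$.
\item If $\mu(f)\in\Gamma$, then $v(f(c))-\mu(f)\in\Delta_0$, so $v'(f(c'))=\mu(f)$. For $u\in\cU^\times$, Hensel's lemma for the first place shows that $P_n(f(c')/u)$ holds in $L'$ exactly when $P_n(f(c)/u)$ holds in $L$.
\end{enumerate}
By Lemma~\ref{lem:QE} and the definability of $\tp(c/\cU)$, the type $a$ is definable. By the same lemma, the image of $c'$ under a definable map to $\Gamma_\infty$ is definable in the value group from elements $v'(f(c'))\in\Gamma_\infty$, and so lies in $\Gamma_\infty$. Hence $a\in\widehat X$.

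Finally, (i) and (ii) say that $\rho_n(f(c))\approx_\cU\rho_nf(a)$ for all $f$ and $n$. By the choice of $c$, this means that $a$ is the limit of $q$.
\end{proof}

\subsection{Definably compact sets are bounded and closed}

In this subsection $Y\subseteq\widehat X$ is pro-definable and definably compact. Tame pairs are taken over a small model $A$ over which $Y$ is defined, with $\kappa$ at least the number of coordinates of $Y$. Consequently, \emph{a set of conditions over $A$ and countably many elements of $N$ which is satisfiable in $Y$ is satisfiable in $Y(N)$}.

\begin{lemma}\label{lem:st}
For each $y\in Y(N)$ there is an $M$-definable point $\st(y)\in Y$ such that $\rho_nf(y)\approx_M\rho_nf(\st(y))$ for all $n$ and all $f\in M[x]$.
\end{lemma}

\begin{proof}
The type of the tuple $y$ over $M$ is definable, and its global $M$-definable extension $q$ concentrates on $Y$. Let $\st(y)\in Y$ be the limit of $q$. By uniqueness it is fixed by $\operatorname{Aut}(\cU/M)$, so it is $M$-definable. Each of its basic neighbourhoods defined over $M$ belongs to $q$, and therefore contains $y$.
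\end{proof}

\begin{proposition}\label{prop:bounded}
The set $Y$ is bounded.
\end{proposition}

\begin{proof}
Take a tame pair. If $v(x_i)$ is unbounded below on $Y$, some $y\in Y(N)$ satisfies $v(x_i(y))<-h$. Then $\rho_2x_i(y)$ lies in no basic neighbourhood defined over $M$, contradicting Lemma~\ref{lem:st}.
\end{proof}

\begin{lemma}\label{lem:agree}
For each $a\in\cl(Y)$ and each small set $C$, some $y\in Y$ satisfies $y|C=a|C$.
\end{lemma}

\begin{proof}
We may assume that $C$ is a model. Note that $\rho_n$ determines $\rho_{n'}$ when $n'$ divides $n$. By Remark~\ref{rmk:determined} and compactness, it thus suffices, given $n$ and polynomials $f_1,\dots,f_l$, to find a point of $Y$ at which each $\rho_nf_i$ takes the value $\eta_i=\rho_nf_i(a)$.

Take a tame pair over a model over which $Y$, $a$ and the $f_i$ are defined. Since $a\in\cl(Y)$, the conditions $\rho_nf_i(y)\in B_{h,\epsilon}(\eta_i)$ have a solution $y$ in $Y$, hence one in $Y(N)$. Then $\rho_nf_i(y)\approx_M\eta_i$, so $\rho_nf_i(\st(y))=\eta_i$.
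\end{proof}

\begin{proposition}\label{prop:closed}
The set $Y$ is closed.
\end{proposition}

\begin{proof}
Let $a\in\cl(Y)$. Choose a small maximally complete model $A$ over which $Y$ and $a$ are defined, and a tame pair $M\prec N$ over $A$. Let $c\models a|A$ and $I=\{g\in A[x]:g(c)=0\}$. By orthogonality $A(c)$ has value group $\Gamma(A)$, so an adapted tuple in $A(c)$ is a single scale. For each $d$, Lemma~\ref{lem:basis} therefore gives a tuple $e^d=(e^d_1,\dots,e^d_{s_d})$ in $A[x]$ which spans the polynomials of degree at most $d$ modulo $I$, and such that $e^d(c)$ is a scale over $A$.

Call $y\in\widehat X$ \emph{good} if $y|A=a|A$ and, for every $d$, the tuple $e^d$ is a scale over $M$ at a realization of $y|M$. The point $a$ is good. Indeed, being a scale over a model means that a fixed formula holds for all parameters from its residue field, and this passes from $A$ to $M$ because $a$ is $A$-definable.

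Every good $y$ satisfies
\begin{equation}\label{eq:good}
\rho_nf(y)=\rho_nf(a)\qquad\text{for all $n$ and all }f\in M[x].
\end{equation}
To see this, write $f\equiv\sum_i\lambda_ie^d_i$ modulo $IM[x]$, with $\lambda_i\in M$. If $\lambda=0$, both sides are $\rho_n(0)$. Otherwise let $j$ be the first index minimizing $v(\lambda_j)$. By Lemma~\ref{lem:dominant}, the two sides are $\rho_n(\lambda_j)\,\rho_ne^d_j(y)$ and $\rho_n(\lambda_j)\,\rho_ne^d_j(a)$. They are equal because $\rho_ne^d_j(a)\in H_n(A)$ and $y|A=a|A$.

\begin{claim*}
Some $y\in Y(N)$ is good.
\end{claim*}

\begin{proof}[Proof of the claim]
\emph{The real and $p$-adic cases.} Since $a$ is $A$-definable, it contains the formulas $|\res(e^d_{i+1}/e^d_i)|<|\delta|$ for every $\delta\in\RF(\cU)^\times$, in particular for $\delta=\tau$. By Lemma~\ref{lem:agree} and saturation, some $y\in Y(N)$ satisfies $y|A\tau=a|A\tau$. As $\tau$ is infinitesimal over $M$, this $y$ is good.

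\emph{The complex case.} For $y\in Y$ with $y|A=a|A$, consider the linear subspaces
\[
W_d(y)=\Bigl\{\alpha\in\RF(\cU)^{s_d}:\ y\text{ contains }\textstyle\sum_i\alpha_i\res(e^d_i/e^d_1)=0\Bigr\}.
\]
Each is definable over $A$ uniformly in $y$, and $y$ is good exactly when $W_d(y)\cap\RF(M)^{s_d}=0$ for all $d$.

Lemma~\ref{lem:agree} gives $y_0\in Y$, possibly outside $N$, with $y_0|M=a|M$. This point is good. Let $w_0$ be a countable tuple from $\RF(\cU)$ listing a basis of each $W_d(y_0)$. The field $\RF(N)$ is algebraically closed of infinite transcendence degree over $\RF(M)$, so it contains a tuple $w$ with the same field type as $w_0$ over $\RF(M)$. By pure stable embeddedness, $\tp(w/M)=\tp(w_0/M)$.

By saturation, choose $y\in Y(N)$ with $\tp(y,w/A)=\tp(y_0,w_0/A)$. Then $y|A=a|A$, and $w$ lists a basis of each $W_d(y)$. Since $w$ and $w_0$ have the same type over $M$, the spaces $W_d(y)$ and $W_d(y_0)$ contain the same vectors from $\RF(M)^{s_d}$. Hence $y$ is good.
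\end{proof}

Let $y\in Y(N)$ be good. By \eqref{eq:good} and Lemma~\ref{lem:st}, we have $\rho_nf(a)\approx_M\rho_nf(\st(y))$ for all $n$ and all $f\in M[x]$. Both sides lie in $H_n(M)$, so they are equal. By Remark~\ref{rmk:determined}, $a|M=\st(y)|M$. As both types are definable over the model $M$, we conclude that $a=\st(y)\in Y$.
\end{proof}

\begin{remark}
The simplest instance of the complex case of the claim is the generic type $a$ of $\cO$, with $e^d=(1,x,\dots,x^d)$. For a realized point $y\in\cO$, the space $W_d(y)$ consists of the residue polynomials of degree at most $d$ that vanish at $\res(y)$. So $y$ is good exactly when $\res(y)\notin\RF(M)$.
\end{remark}

\subsection{The Heine--Borel characterization}

\begin{theorem}[{\cite[Section~7.5]{CVY}}]\label{thm:main}
Let $T$ be the theory of a henselian valued field of equicharacteristic $0$ whose residue field is algebraically closed, real closed or $p$-adically closed, and whose value group is nontrivial divisible or a $\ZZ$-group. For an affine variety $X$, a pro-definable set $Y\subseteq\widehat X$ is definably compact if and only if it is closed and bounded.
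\end{theorem}

\begin{proof}
If $Y$ is closed and bounded, Proposition~\ref{prop:limit} gives each global definable type on $Y$ a limit, which lies in $\cl(Y)=Y$. The converse is given by Propositions~\ref{prop:bounded} and~\ref{prop:closed}.
\end{proof}

\begin{remark}
The statement in \cite{CVY} also lists a hypothesis (B) on stably embedded pairs of residue fields. It holds automatically for these fields, and the argument above does not invoke it.
\end{remark}

\end{document}
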